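# Barbed Congruences of the Concurrent Pattern Calculus, without Image-Finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give labelled characterisations of barbed equivalence, barbed congruence and reduction-closed barbed congruence in the concurrent pattern calculus (CPC). They hold for all processes, in both the strong and the weak setting. The characterisation of Given-Wilson, Gorla and Jay concerns the strong reduction-closed congruence; we show that its completeness half is false and repair it. The main tool is a finite tester that uses two barbs and needs neither image-finiteness nor asynchrony. The same tool shows that weak barbed equivalence and weak early bisimilarity coincide on all processes of the synchronous π-calculus.

## 1. Introduction

Barbed bisimulation [9] compares processes by their reductions and by a few observable predicates. It becomes discriminating once it is closed under contexts. Closing once, at the start, gives *barbed equivalence* $\simeq_e$ (for parallel contexts) and *barbed congruence* $\simeq_c$ (for all contexts). Closing again after every step gives *reduction-closed barbed congruence* $\simeq$ [5]. In each case one wants a labelled bisimilarity that describes the same relation without mentioning contexts.

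In CPC [4], two processes interact by unifying their patterns:
$$(p\to P)\mid(q\to Q)\;\longmapsto\;\sigma P\mid\rho Q .$$
Different patterns can serve the same partners, so a bisimulation must let one pattern reply to another. Given-Wilson, Gorla and Jay [3, 4] introduce a compatibility order for this purpose. The main behavioural theorem of [4] states that the resulting bisimilarity is strong $\simeq$. The weak case is only sketched there, and $\simeq_e$ and $\simeq_c$ are not considered.

That theorem needs correction. Its bisimilarity is sound, but it is incomplete for two reasons: it lets substitutions act on extruded names, and it does not let a protected name reply to a binding name. We define a family of bisimilarities $\approx_D$, indexed by a set $D$ of names that substitutions may not touch, and prove the following. Here $\mathcal N$ is the set of all names.

**Main Theorem.** *For all CPC processes $P$ and $Q$, in both the strong and the weak setting,*
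$$
\begin{array}{lcl}
P\simeq_e Q&\iff& P\approx_{\mathcal N}Q,\\
P\simeq_c Q&\iff& \theta P\approx_{\mathcal N}\theta Q\ \text{ for every substitution }\theta,\\
P\simeq Q&\iff& P\approx_{\emptyset}Q .
\end{array}
$$
*For the first equivalence a single parallel context suffices, observed through two barbs. It depends only on the free names of $P$ and $Q$ and on the height of their patterns.*

The hardest part is the weak case of the first line. The context is chosen once, and must then follow a bisimulation game whose length need not be bounded. For the synchronous π-calculus, the corresponding theorem is known for processes that are image-finite up to weak bisimilarity [11], and for all processes if infinite sums are added to the language [12]. Image-finiteness is still assumed in later work, for example [1, 7]. Fournet and Gonthier [2] removed it for the *asynchronous* π-calculus. Our argument does not use asynchrony, and it removes the hypothesis for the synchronous π-calculus with finite sums (Theorem 4.1). To our knowledge this had remained open.

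Several ideas are borrowed. A universal context that communicates integers through two barbs comes from [2], and our integers are represented by a variant of the Rieger–Nishimura ladder [10]. The index $D$ comes from the quasi-open bisimilarity of Sangiorgi and Walker [12]; see also [6]. Testing by complementary patterns, and storing extruded names in a fresh case, come from [4]. The new ingredients are an order on actions suited to unification, and a clock that lets two barbs stand in for any finite alphabet of labels.

Section 2 recalls CPC. Section 3 proves the Main Theorem and gives the counterexamples. Section 4 treats the π-calculus, and Section 5 concludes. Routine proofs are in the appendices.

## 2. Concurrent Pattern Calculus

### 2.1 Patterns

Patterns are built from binding, variable and protected names:
$$p::=\lambda x\ \mid\ x\ \mid\ \ulcorner x\urcorner\ \mid\ p\bullet p .$$
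Compounding associates to the left. The binding names of a pattern differ from each other and from its free names.

A *datum* $s,t$ is a pattern built from variable names only (a communicable pattern in [4]). We write $\mathsf n(t)$ for its names and $\ulcorner t\urcorner$ for $t$ with every name protected. For a list $\tilde t$, the pattern $s\bullet\tilde t$ is $s\bullet t_1\bullet\cdots\bullet t_k$. A *substitution* is a finite map from names to data. It *avoids* $D$ if no name of $D$ occurs in its domain or range.

The unification $\{p\|q\}$, when defined, is a pair of substitutions for the binding names of $p$ and of $q$. There are three ways to unify:

- each of $x$ and $\ulcorner x\urcorner$ unifies with each of $x$ and $\ulcorner x\urcorner$;
- $\lambda x$, on either side, unifies with a datum $t$ and contributes $\{t/x\}$;
- compounds unify componentwise.

In particular, a pattern that protects $x$ unifies only with patterns in which $x$ is free.

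### 2.2 Processes

Processes are
$$P::=\mathbf 0\ \mid\ P|P\ \mid\ !P\ \mid\ (\nu x)P\ \mid\ p\to P,$$
and the *case* $p\to\mathbf 0$ is abbreviated to $p$. Structural congruence $\equiv$ is that of the π-calculus. Reduction $\longmapsto$ is generated by the rule in Section 1, where $\{p\|q\}=(\sigma,\rho)$, and is closed under parallel composition, restriction and $\equiv$. Its reflexive and transitive closure is $\Longrightarrow$.

We use the guard
$$[t=t']K\;:=\;(\nu z)(\ulcorner z\urcorner\bullet\ulcorner t\urcorner\to K\ \mid\ \ulcorner z\urcorner\bullet\ulcorner t'\urcorner)\qquad(z\text{ fresh}).$$
It cannot interact with its environment. It reduces to $K$ if $t=t'$ and is inert otherwise.

## 3. Behavioural Theory

Every definition below has a strong and a weak reading, and an unqualified statement is asserted for both. We identify $\xrightarrow{\tau}$ with $\longmapsto$. A *reply* $Q\overset{\mu}{\leadsto}Q'$ means $Q\xrightarrow{\mu}Q'$ in the strong reading. In the weak reading it means $Q\Longrightarrow Q'$ if $\mu=\tau$, and $Q\Longrightarrow\xrightarrow{\mu}\Longrightarrow Q'$ otherwise.

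### 3.1 Barbed Congruence

As in [4], $P$ has the *barb* $\tilde m$ if $P\equiv(\nu\tilde n)(p\to P_1\mid P_2)$, where $p$ protects no name of $\tilde n$ and $\tilde m=\mathsf{fn}(p)\setminus\tilde n$.

**Definition 3.1.** A symmetric relation $\mathcal R$ is a *barbed bisimulation* if, whenever $P\,\mathcal R\,Q$:

- every barb of $P$ is a barb of some $Q'$ with $Q'=Q$ (strong reading) or $Q\Longrightarrow Q'$ (weak reading);
- $P\longmapsto P'$ implies $Q\overset{\tau}{\leadsto}Q'$ for some $Q'$ with $P'\,\mathcal R\,Q'$.

The largest one is $\dot\approx$. Put $P\simeq_eQ$ if $P|R\mathrel{\dot\approx}Q|R$ for all $R$. Put $P\simeq_cQ$ if $C[P]\mathrel{\dot\approx}C[Q]$ for all contexts $C$. Finally, $\simeq$ is the largest barbed bisimulation closed under all contexts.

Strong $\simeq$ is the barbed congruence of [4], where "least" is printed for "largest". These relations are equivalences, they contain $\equiv$, and they are invariant under permutations of names. Moreover ${\simeq}\subseteq{\simeq_c}\subseteq{\simeq_e}$.

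### 3.2 Labelled Transition System

Two unifying patterns agree on a datum. A label records this datum, together with the role that the process plays at each leaf.

**Definition 3.2.** An *action* $\alpha$ is a datum whose leaves carry *modes*: $0$ (received), $1$ (checked) or $2$ (offered). Write $t^i$ for $t$ with all modes equal to $i$. For actions with the same underlying datum, write

- $\alpha\le\beta$ if at every leaf the mode in $\alpha$ is at most the mode in $\beta$;
- $\alpha\bowtie\beta$ if at every leaf the two modes add up to at least $2$.

The *dual* $\alpha^*$ replaces each mode $i$ by $2-i$, so $\alpha\bowtie\beta$ iff $\alpha^*\le\beta$. If the domain of $\sigma$ is the set of binding names of $p$, then $p\langle\sigma\rangle$ is obtained from $p$ by replacing $\lambda x$ by $(\sigma x)^0$, $\ulcorner n\urcorner$ by $n^1$, and $n$ by $n^2$.

**Lemma 3.3.** $\{p\|q\}=(\sigma,\rho)$ *iff* $p\langle\sigma\rangle\bowtie q\langle\rho\rangle$.

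*Proof.* By induction on $p$. If $p=\lambda x$, both sides say that $q$ is the datum $\sigma x$. The case $q=\lambda x$ is symmetric. Otherwise, both sides require either two atoms with the same name, or two compounds whose components correspond. ∎

**Definition 3.4.** Write $P\xrightarrow{(\nu\tilde n)\alpha}P'$ if
$$P\equiv(\nu\tilde n)(\nu\tilde m)(p\to P_1\mid P_2),\qquad P'\equiv(\nu\tilde m)(\sigma P_1\mid P_2),\qquad \alpha\le p\langle\sigma\rangle,$$
where no name of $\tilde m$ occurs in $\alpha$, and every name of $\tilde n$ occurs in $\alpha$, always with mode $2$.

Bound names of labels are always taken fresh for the processes under discussion. The next lemma is proved in Appendix A.

**Lemma 3.5.** *The following hold up to $\equiv$.*

1. *Let $P\xrightarrow{(\nu\tilde n)\alpha}P'$. Names with mode $1$ or $2$ in $\alpha$ lie in $\mathsf{fn}(P)\cup\tilde n$, and $\mathsf{fn}(P')\subseteq\mathsf{fn}(P)\cup\mathsf n(\alpha)$. The transition persists if modes are lowered at leaves whose names are not in $\tilde n$.*
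2. *The visible transitions of $P|R$ are those of either component.*
3. *The reductions of $P|R$ are those of either component, and those to $(\nu\tilde n\tilde m)(P'|R')$ where $P\xrightarrow{(\nu\tilde n)\alpha}P'$, $R\xrightarrow{(\nu\tilde m)\beta}R'$, $\alpha\bowtie\beta$ and $\tilde n\cap\tilde m=\emptyset$.*
4. *The transitions of $(\nu k)P$ come from those of $P$. If $k$ is absent from the label, the restriction stays on the reduct. If $k$ occurs in the label, always with mode $2$, it joins the bound names of the label.*
5. *If $!P|R\xrightarrow{\mu}S$, then $P|P|R\xrightarrow{\mu}S'$ for some $S'$ with $S\equiv\ !P|S'$.*

A *shape* $F$ is a binary tree whose leaves are modes. Choose data $\tilde a$ for its leaves of mode $0$ or $1$, and data $\tilde b$ for its leaves of mode $2$. The action $F[\tilde a;\tilde b]$ puts $t^i$ at a leaf of mode $i$ with datum $t$. The *probe* $F^\circ(\tilde a;\tilde y)$ is the pattern that has $a_j$ at a leaf of mode $0$, $\ulcorner a_j\urcorner$ at a leaf of mode $1$, and $\lambda y_j$ at a leaf of mode $2$.

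**Lemma 3.6.** *The reductions of $P\mid F^\circ(\tilde a;\tilde y)\to K$ that consume the probe lead exactly to the processes $(\nu\tilde n)(P'\mid\{\tilde b/\tilde y\}K)$ with $P\xrightarrow{(\nu\tilde n)F[\tilde a;\tilde b]}P'$.*

*Proof.* Under $\{\tilde b/\tilde y\}$, the actions of the probe are those below $F[\tilde a;\tilde b]^*$. An action is $\bowtie$-related to one of these iff it is above $F[\tilde a;\tilde b]$. The names $\tilde n$ are fresh for $\tilde a$, so Lemma 3.5(1,3) gives the claim. ∎

### 3.3 Bisimulation

Let $D$ range over the finite sets of names and $\mathcal N$. When $D$ is finite, bound names of labels are also taken outside $D$.

**Definition 3.7.** A family of symmetric relations $\mathcal R_D$ is a *bisimulation* if $P\,\mathcal R_D\,Q$ implies:

1. $\theta P\;\mathcal R_D\;\theta Q$ for every $\theta$ that avoids $D$;
2. if $P\xrightarrow{\mu}P'$, then $Q\overset{\mu}{\leadsto}Q'$ for some $Q'$ with $P'\,\mathcal R_{D\cup\mathsf{bn}(\mu)}\,Q'$.

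The largest bisimulation is written $(\approx_D)$.

For $D=\mathcal N$ the first clause is vacuous, so $\approx_{\mathcal N}$ is ordinary early bisimilarity. All the families we use are invariant under permutations of names, acting also on $D$. It therefore suffices to check clause 2 for one sufficiently fresh choice of bound names.

### 3.4 Soundness of the Bisimulation

The following closure properties are proved in Appendix B.

**Lemma 3.8.**

1. *Each $\approx_D$ is an equivalence containing $\equiv$, and ${\approx_D}\subseteq{\approx_{D'}}$ if $D\subseteq D'$.*
2. *If $P\approx_{D\cup\tilde k}Q$, then $(\nu\tilde k)(P|R)\approx_D(\nu\tilde k)(Q|R)$. Here $\tilde k$ is disjoint from $D$ if $D$ is finite.*
3. *If $P\approx_DQ$, then $!P\approx_D\,!Q$.*
4. *Let $D$ be $\emptyset$ or $\mathcal N$. If $\theta P\approx_D\theta Q$ for all $\theta$, then $\theta(p\to P)\approx_D\theta(p\to Q)$ for all $\theta$.*

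**Theorem 3.9 (Soundness).** *The three right-to-left implications of the Main Theorem hold.*

*Proof.* We first show that $\approx_D$ is a barbed bisimulation. Reductions are matched by definition. Suppose $P\approx_DQ$ and a pattern $p$ gives $P$ a barb. Let $\sigma$ send the binding names of $p$ to fresh names. Then $P$ has a transition labelled $(\nu\tilde n)p\langle\sigma\rangle$, and the barb is $\mathsf{fn}(p)\setminus\tilde n$.

Let $q$ be the pattern used in the reply. The fresh names are not free in $q$, so they lie under its binding names. Every other leaf has mode at least $1$, so it is a free occurrence in $q$. Hence $\mathsf{fn}(q)=\mathsf{fn}(p)$, and $q$ gives the same barb.

By Lemma 3.8, $\approx_{\mathcal N}$ is preserved by parallel composition. Also, both $\approx_\emptyset$ and the relation "$\theta P\approx_{\mathcal N}\theta Q$ for all $\theta$" are preserved by every operator. The three implications follow. ∎

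### 3.5 Completeness of the Bisimulation

We first show that a clock and two barbs can enforce a bisimulation game over any finite alphabet. We then reduce $\approx_{\mathcal N}$ to such a game, played against a stack machine, and implement the clock and the machine in CPC. The results for the two congruences follow at the end.

#### The clock

Fix two barbs $u$ and $v$. Write $\asymp$ for *weak* barbed bisimilarity when only these two are observed. The *ladder* is the reduction graph with nodes $Z$, $L_n$ and $B_n$ ($n\ge0$), and with edges
$$L_{n+3}\longmapsto L_{n+1},\qquad L_{n+3}\longmapsto L_n,\qquad B_n\longmapsto L_n,\qquad B_n\longmapsto Z .$$
The node $L_0$ has the barb $u$, the node $L_1$ has $v$, and $L_2$ has both. There are no other barbs.

**Definition 3.10.** Let $\mathcal X$ be a transition system labelled by $\tau$ and the integers in $\Sigma=\{M,\dots,2M-1\}$, where $M\ge1$. A *clocked system* over $\mathcal X$ is a reduction system with *live* states $(X,n)$, for $X\in\mathcal X$ and $n\ge0$, and some *dead* states. It must satisfy three conditions.

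1. The reductions between live states are $(X,n)\longmapsto(X',n)$ for $X\xrightarrow{\tau}X'$, and $(X,n)\longmapsto(X',n+a)$ for $X\xrightarrow{a}X'$.
2. Dead states reduce only to dead states, and each is $\asymp$-equivalent to a ladder node.
3. Each dead reduct of $(X,n)$ is $\asymp$-equivalent to $B_n$ or to $B_{n+1}$, and both possibilities occur.

**Lemma 3.11 (Clock).** *If $(X,n)$ and $(Y,n)$ are barbed bisimilar with respect to $u$ and $v$, then $X$ and $Y$ are bisimilar in $\mathcal X$.*

*Proof.* The $L_n$ are pairwise inequivalent under $\asymp$. For $n\le2$ the barbs show this. Let $n\ge3$, assume the claim below $n$, and suppose $L_n\asymp L_m$ with $m<n$. Then $L_m$ reaches nodes equivalent to $L_{n-2}$ and $L_{n-3}$, and by induction it reaches those very nodes. Each step lowers the index by at least $2$, so reaching $L_{n-2}$ forces $m=n-2$. But $L_{n-2}$ cannot reach $L_{n-3}$.

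Every descendant of an $L_i$ can reach a barb. By contrast, $Z$ cannot, and $B_j$ can reach both a barb and $Z$. So nodes of different kinds $Z$, $L$, $B$ are inequivalent. If $B_j\asymp B_k$, then $B_k$ reaches a node equivalent to $L_j$, so $j\le k$. By symmetry $j=k$.

For any state $A$, put
$$I(A)=\{\,j: A\Longrightarrow A'\asymp B_j\text{ for some }A'\,\}.$$
This set is invariant under $\asymp$. It has at most one element if $A$ is a ladder node, and hence also if $A$ is dead. For a live state $(X,n)$ it contains $n$ and $n+1$. So no live state is equivalent to a dead state or to a ladder node. The counter never decreases, so condition 3 now gives $\min I(X,n)=n$. Thus a state barbed bisimilar to a live state is itself live and has the same counter. This holds in the strong reading too, since strong barbed bisimilarity is contained in $\asymp$.

Relate $X$ and $Y$ when $(X,n)$ and $(Y,n)$ are barbed bisimilar for some $n$. A move $X\xrightarrow{a}X'$ gives $(X,n)\longmapsto(X',n+a)$. The reply ends in some $(Y',n+a)$, so it passes through live states only, and its visible labels add up to $a$. Every label is at least $M$ and $a<2M$. Hence there is exactly one visible label, namely $a$. For a $\tau$-move the sum is $0$, so there is none. In the strong reading the reply is a single step. The relation is therefore a bisimulation. ∎

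#### The machine

A pattern is *$d$-bounded* if each subpattern at depth $d$ is a binding name, a datum or a protected datum. A process is $d$-bounded if all its patterns are. Every process is $d$-bounded for large $d$, and the property is preserved by substitutions and transitions. If $p$ is $d$-bounded, then every $p\langle\sigma\rangle$ has the form $F[\tilde a;\tilde b]$ with $F$ of height at most $d$.

Fix $d$. The finite alphabet $\Sigma$ consists of the shapes of height at most $d$ and the commands $\mathsf{copy},\mathsf{left},\mathsf{right},\mathsf{pair},\mathsf{new},\mathsf{eq},\mathsf{ok}$. Number its elements $M,\dots,2M-1$, where $M=|\Sigma|$.

**Definition 3.12.** A state of the *machine* is a pair $\langle P,\kappa\rangle$ of a process and a control. The following transitions change only the control:
$$
\begin{array}{rcl}
\mathit{ready}(s)&\xrightarrow{\ \mathsf{copy}\ }&\mathit{ready}(s\bullet s)\\
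\mathit{ready}(s\bullet(t\bullet t'))&\xrightarrow{\ \mathsf{left}\ }&\mathit{ready}(s\bullet t)\\
\mathit{ready}(s\bullet(t\bullet t'))&\xrightarrow{\ \mathsf{right}\ }&\mathit{ready}(s\bullet t')\\
\mathit{ready}(s\bullet t\bullet t')&\xrightarrow{\ \mathsf{pair}\ }&\mathit{ready}(s\bullet(t\bullet t'))\\
\mathit{ready}(s)&\xrightarrow{\ \mathsf{new}\ }&\mathit{ready}(s\bullet k)\quad(k\text{ fresh for }P,s)\\
\mathit{ready}(s\bullet t\bullet t')&\xrightarrow{\ \mathsf{eq}\ }&\mathit{test}(s,t,t')\\
\mathit{test}(s,t,t)&\xrightarrow{\ \tau\ }&\mathit{done}(s)\\
\mathit{ready}(s\bullet\tilde a)&\xrightarrow{\ F\ }&\mathit{probe}(s,F,\tilde a)\\
\mathit{done}(s)&\xrightarrow{\ \mathsf{ok}\ }&\mathit{ready}(s)
\end{array}
$$
In the rule for $F$, the length of $\tilde a$ is the number of leaves of mode $0$ or $1$. In addition, $P\longmapsto P'$ gives $\langle P,\kappa\rangle\xrightarrow{\tau}\langle P',\kappa\rangle$. Finally, $P\xrightarrow{(\nu\tilde n)F[\tilde a;\tilde b]}P'$, with $\tilde n$ fresh for the state, gives
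$$\langle P,\mathit{probe}(s,F,\tilde a)\rangle\xrightarrow{\tau}\langle P',\mathit{done}(s\bullet\tilde b)\rangle .$$

Abbreviate $\langle P,\mathit{ready}(s)\rangle$ to $\langle P,s\rangle$, and write $\approx_{\mathcal M}$ for bisimilarity of machine states. The labels of the machine contain no names. Hence *every state is bisimilar to each of its images under a permutation of names*.

**Lemma 3.13.**

1. *If $\mathsf n(t)\subseteq\mathsf n(s)$, some word in $\mathsf{copy},\mathsf{left},\mathsf{right},\mathsf{pair}$ takes $\mathit{ready}(s)$ to $\mathit{ready}(s\bullet t)$.*
2. *If $\langle P,s\rangle\approx_{\mathcal M}\langle Q,s'\rangle$, then $s=\pi s'$ for some permutation $\pi$ of names.*

*Proof.* Let $\gamma$ be a word in $\mathsf{left}$ and $\mathsf{right}$. The word $\mathsf{copy}\cdot\gamma$ is executable from $\mathit{ready}(s)$ iff $\gamma$ addresses a node of $s$, and it then pushes the subtree at that node. This proves (1) when $t$ is a name. For a compound, push both components and apply $\mathsf{pair}$.

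For (2), the same observation shows that $s$ and $s'$ have the same underlying tree. Let $\gamma$ and $\delta$ address leaves. The word
$$\mathsf{copy}\cdot\gamma\cdot\mathsf{copy}\cdot\mathsf{left}\cdot\delta\cdot\mathsf{eq}\cdot\mathsf{ok}$$
is executable, with $\tau$-steps allowed, iff the two leaves carry the same name. So the same pairs of leaves are equal in $s$ and in $s'$. ∎

**Proposition 3.14.** *Let $P,Q$ be $d$-bounded, with $\mathsf{fn}(P,Q)\subseteq\mathsf n(s)$. If $\langle P,s\rangle\approx_{\mathcal M}\langle Q,s\rangle$, then $P\approx_{\mathcal N}Q$.*

*Proof.* We show that the pairs $(P,Q)$ satisfying the hypothesis for some $s$ form a bisimulation. In a ready state the only $\tau$-moves are reductions of the process, so $\tau$-challenges are answered directly.

Let $P\xrightarrow{(\nu\tilde n)\alpha}P'$, with $\tilde n$ fresh for $s$. By Lemma 3.5(1) it suffices to reply when $\alpha=p\langle\sigma\rangle$. So we may assume that $\alpha=F[\tilde a;\tilde b]$ with $F\in\Sigma$.

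Run the machine from $\langle P,s\rangle$ as follows.

- Use $\mathsf{new}$ to push the names of $\tilde a$ that are missing from $s$. Call the resulting stack $s_1$.
- Push $\tilde a$, by Lemma 3.13(1).
- Perform $F$, then the $\tau$-step given by the challenge, then $\mathsf{ok}$.

The run ends in $\langle P',s_1\bullet\tilde b\rangle$.

Consider a matching run from $\langle Q,s\rangle$. Apply to it a permutation that fixes $\mathsf n(s)$, and hence $Q$, so that its $\mathsf{new}$ commands choose the same names. The other stack commands are deterministic, so this run also reaches the control $\mathit{probe}(s_1,F,\tilde a)$. It performs $\mathsf{ok}$, so the probe fires. It therefore ends in a state $\langle Q',s_1\bullet\tilde b'\rangle$ with
$$Q\overset{(\nu\tilde m)F[\tilde a;\tilde b']}{\leadsto}Q'\qquad\text{and}\qquad\langle P',s_1\bullet\tilde b\rangle\approx_{\mathcal M}\langle Q',s_1\bullet\tilde b'\rangle .$$
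In the strong reading the run has only one $\tau$-step, which must be the probe, so $Q$ makes no further reductions.

By Lemma 3.13(2), some permutation $\pi$ sends $s_1\bullet\tilde b'$ to $s_1\bullet\tilde b$. It fixes every name of $s_1$, and hence fixes $Q$ and $\tilde a$. By Lemma 3.5(1), the names of $\tilde b$ outside $s_1$ are exactly $\tilde n$, and those of $\tilde b'$ outside $s_1$ are exactly $\tilde m$. So $\pi\tilde m=\tilde n$, and
$$Q\overset{(\nu\tilde n)\alpha}{\leadsto}\pi Q',\qquad \langle P',s_1\bullet\tilde b\rangle\approx_{\mathcal M}\langle\pi Q',s_1\bullet\tilde b\rangle .$$
Both reducts are $d$-bounded, and their free names occur in $s_1\bullet\tilde b$. ∎

#### The tester

Reserve seven names $\mathsf{rdy},\mathsf{wait},\mathsf{bdg},\mathsf{lad},o,u,v$. From now on the machine draws its names from the remaining ones; by permutation invariance this does not affect $\approx_{\mathcal M}$. For $g$ among the first four reserved names, define *tokens* and *readers*:
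$$g\langle t\rangle:=\ulcorner g\urcorner\bullet g\bullet(t),\qquad\qquad g(p).K:=\ulcorner g\urcorner\bullet\lambda z\bullet(p)\to K\quad(z\text{ fresh}).$$
Two readers never unify. A reader consumes a token with the same $g$ exactly when $p$ unifies with $t$.

Write $x+a$ for $x$ followed by $a$ copies of $\bullet\,o$, and let $\underline n$ be the numeral $o+n$. Put
$$\mathit{Done}(s):=\mathsf{wait}(\lambda x).\,\mathsf{rdy}\langle(x+\mathsf{ok})\bullet s\rangle .$$
The process $\mathit{Rules}_d$ is the parallel composition of the replications of the following readers.

*Stack commands.* For each command $c$ in the table, take
$$\mathsf{rdy}(\lambda x\bullet(p_c)).\,(\nu k)\,\mathsf{rdy}\langle(x+c)\bullet(t_c)\rangle .$$

| $c$ | $p_c$ | $t_c$ |
|---|---|---|
| $\mathsf{copy}$ | $\lambda s$ | $s\bullet s$ |
| $\mathsf{left}$ | $\lambda s\bullet(\lambda y\bullet\lambda y')$ | $s\bullet y$ |
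| $\mathsf{right}$ | $\lambda s\bullet(\lambda y\bullet\lambda y')$ | $s\bullet y'$ |
| $\mathsf{pair}$ | $\lambda s\bullet\lambda y\bullet\lambda y'$ | $s\bullet(y\bullet y')$ |
| $\mathsf{new}$ | $\lambda s$ | $s\bullet k$ |

*Tests and probes.* With one copy of the second reader for each shape $F\in\Sigma$, take
$$
\begin{array}{l}
\mathsf{rdy}(\lambda x\bullet(\lambda s\bullet\lambda y\bullet\lambda y')).\,\big(\mathsf{wait}\langle x+\mathsf{eq}\rangle\mid[y=y']\mathit{Done}(s)\big),\\[2pt]
\mathsf{rdy}(\lambda x\bullet(\lambda s\bullet\lambda\tilde a)).\,\big(\mathsf{wait}\langle x+F\rangle\mid F^\circ(\tilde a;\tilde y)\to\mathit{Done}(s\bullet\tilde y)\big).
\end{array}
$$

*Exits and ladder.* For $i\in\{0,1\}$, take
$$
\begin{array}{ll}
\mathsf{rdy}(\lambda x\bullet\lambda s).\,\mathsf{bdg}\langle x+i\rangle, &\mathsf{wait}(\lambda x).\,\mathsf{bdg}\langle x+i\rangle,\\
\mathsf{bdg}(\lambda x).\,\mathsf{lad}\langle x\rangle, &\mathsf{bdg}(\lambda x).\,\mathbf 0,\\
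\mathsf{lad}(\lambda x\bullet\ulcorner o\urcorner\bullet\ulcorner o\urcorner\bullet\ulcorner o\urcorner).\,\mathsf{lad}\langle x+i\rangle,\qquad &\mathsf{lad}(\ulcorner\underline0\urcorner).\ulcorner u\urcorner,\\
\mathsf{lad}(\ulcorner\underline1\urcorner).\ulcorner v\urcorner, &\mathsf{lad}(\ulcorner\underline2\urcorner).(\ulcorner u\urcorner\mid\ulcorner v\urcorner).
\end{array}
$$

The *tester* is $U_{d,s}:=\mathit{Rules}_d\mid\mathsf{rdy}\langle\underline0\bullet s\rangle$.

**Lemma 3.15.** *There is a clocked system over the machine with the following property. Whenever $P$ and $s$ contain no reserved name, $P\mid U_{d,s}$ is strongly barbed bisimilar to $(\langle P,s\rangle,0)$ with respect to the barbs $\{u\}$ and $\{v\}$.*

*Proof.* Represent the live state $(\langle P,\kappa\rangle,n)$ by $P\mid\mathit{Rules}_d\mid K$, where $K$ is given by this table.

| $\kappa$ | $K$ |
|---|---|
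| $\mathit{ready}(s)$ | $\mathsf{rdy}\langle\underline n\bullet s\rangle$ |
| $\mathit{test}(s,t,t')$ | $\mathsf{wait}\langle\underline n\rangle\mid[t=t']\mathit{Done}(s)$ |
| $\mathit{probe}(s,F,\tilde a)$ | $\mathsf{wait}\langle\underline n\rangle\mid F^\circ(\tilde a;\tilde y)\to\mathit{Done}(s\bullet\tilde y)$ |
| $\mathit{done}(s)$ | $\mathsf{wait}\langle\underline n\rangle\mid\mathit{Done}(s)$ |

Outermost restrictions of unreserved names affect neither the reductions of these terms nor the two barbs. We erase them, instantiating the restricted names by fresh ones.

Every pattern of the tester, except a probe, protects a reserved name or the private name of a guard. These names are free neither in $P$ nor in a probe. They never become so, because $P$ and the stack receive only names from each other and fresh names. There is also never more than one token. The possible reductions are therefore:

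- a reduction of $P$;
- a reader consuming the token;
- a guard firing;
- a probe interacting with $P$.

By inspection of the rules and by Lemma 3.6, the reductions other than exits correspond one for one to those in Definition 3.10(1).

Take as dead states the terms reached through an exit. They never again contain a $\mathsf{rdy}$ or $\mathsf{wait}$ token. The process $P$, and any pending guard or probe, may still move, but these moves affect neither the token nor the two barbs. Hence a dead state containing $\mathsf{bdg}\langle\underline n\rangle$ is $\asymp B_n$, and one containing $\mathsf{lad}\langle\underline n\rangle$ is $\asymp L_n$. One with no token is equivalent to $Z$, $L_0$, $L_1$ or $L_2$, according to its barbs. Both exits are enabled in every live state, so conditions 2 and 3 hold. ∎

**Theorem 3.16 (Completeness for barbed equivalence).** *Let $P,Q$ be $d$-bounded, let $\mathsf{fn}(P,Q)\subseteq\mathsf n(s)$, and choose the reserved names outside $s$. If $P|U_{d,s}$ and $Q|U_{d,s}$ are barbed bisimilar, even with respect to $\{u\}$ and $\{v\}$ only, then $P\approx_{\mathcal N}Q$. In particular, ${\simeq_e}\subseteq{\approx_{\mathcal N}}$.*

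*Proof.* Lemmata 3.15 and 3.11 give $\langle P,s\rangle\approx_{\mathcal M}\langle Q,s\rangle$. Apply Proposition 3.14. ∎

#### The two congruences

**Lemma 3.17.** *Let $\theta$ be any substitution. If $P\simeq_cQ$, then $\theta P\simeq_e\theta Q$. If $P\simeq Q$, then $\theta P\simeq\theta Q$.*

*Proof.* For $\theta=\{\tilde t/\tilde x\}$ and any $R$, take
$$C=(\nu z)(\ulcorner z\urcorner\bullet\lambda\tilde x\to[\cdot]\ \mid\ \ulcorner z\urcorner\bullet\tilde t\to R)\qquad(z\text{ fresh}).$$
The only transition of $C[P]$ is the reduction to $\theta P|R$, and this remains true under every substitution.

In the strong reading, a relation $\dot\approx$ or $\simeq$ between $C[P]$ and $C[Q]$ therefore passes to their unique reducts. In the weak reading, $C[P]\approx_\emptyset\theta P|R$, and likewise for $Q$. The same conclusion then follows from Theorem 3.9 and transitivity. For the second claim take $R=\mathbf 0$. ∎

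**Theorem 3.18 (Completeness for the congruences).** *If $P\simeq_cQ$, then $\theta P\approx_{\mathcal N}\theta Q$ for all $\theta$. If $P\simeq Q$, then $P\approx_\emptyset Q$.*

*Proof.* The first claim follows from Lemma 3.17 and Theorem 3.16.

For the second, let $D$ be finite. Put $P\,\mathcal S_D\,Q$ if
$$\hat P:=(\nu D)(P\mid\ulcorner c\urcorner\bullet\tilde e)\ \simeq\ (\nu D)(Q\mid\ulcorner c\urcorner\bullet\tilde e)=:\hat Q$$
for some fresh $c$ and some list $\tilde e$ of data that has every name of $D$ as an entry. Call $\ulcorner c\urcorner\bullet\tilde e$ the *store*. Since ${\simeq}\subseteq\mathcal S_\emptyset$, it suffices to show that $(\mathcal S_D)$ is a bisimulation.

If $\theta$ avoids $D$, choose $c$ so that $\theta$ also avoids $c$. Lemma 3.17 then gives $\theta P\;\mathcal S_D\;\theta Q$. The store cannot interact with $P$ or $Q$, so reductions are matched as required.

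Now let $P\xrightarrow{(\nu\tilde n)\alpha}P'$. Write $\alpha=F[\tilde a;\tilde b]$, where $F$ is the full tree of $\alpha$, so that $\tilde a$ and $\tilde b$ are lists of names. Take fresh variables $\tilde x$, one for each entry of $\tilde e$. Obtain $r$ from $F^\circ(\tilde a;\tilde y)$ by replacing each name of $D$ with a variable $x_i$ such that $e_i$ is that name. With $f$ and $c'$ fresh, put
$$T=\ulcorner c\urcorner\bullet\lambda\tilde x\to\big(\ulcorner f\urcorner\ \mid\ r\to\ulcorner f\urcorner\to\ulcorner c'\urcorner\bullet\tilde x\bullet\tilde y\big).$$
In three steps, $\hat P|T$ reduces to
$$A=(\nu D\,\tilde n)(P'\mid\ulcorner c'\urcorner\bullet\tilde e\bullet\tilde b).$$
So $\hat Q|T$ reduces to some $A'\simeq A$, in exactly three steps in the strong reading. No barb containing $c$ or $f$ is reachable from $A$. Hence all three steps of $T$ have occurred in $A'$. By Lemma 3.6,
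$$A'\equiv(\nu D\,\tilde m)(Q'\mid\ulcorner c'\urcorner\bullet\tilde e\bullet\tilde b'),\qquad Q\overset{(\nu\tilde m)F[\tilde a;\tilde b']}{\leadsto}Q' .$$

By Theorem 3.16, $A\approx_{\mathcal N}A'$. The process $A$ has a transition whose action has $c'$ in mode $1$, followed by $\tilde e$ and $\tilde b$ in mode $2$, and whose bound names are $D\cup\tilde n$. Only the new store of $A'$ can reply, since $c'$ occurs nowhere else. So some bijective renaming $\zeta:D\cup\tilde m\to D\cup\tilde n$ sends $\tilde e,\tilde b'$ to $\tilde e,\tilde b$.

Every name of $D$ is an entry of $\tilde e$, so $\zeta$ fixes $D$ and sends $\tilde m$ to $\tilde n$. Consequently
$$Q\overset{(\nu\tilde n)\alpha}{\leadsto}\zeta Q',\qquad A'\equiv(\nu D\,\tilde n)(\zeta Q'\mid\ulcorner c'\urcorner\bullet\tilde e\bullet\tilde b).$$
The names $\tilde n$ are entries of $\tilde b$, so $A\simeq A'$ witnesses $P'\;\mathcal S_{D\cup\tilde n}\;\zeta Q'$. ∎

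Theorems 3.9, 3.16 and 3.18 together prove the Main Theorem.

### 3.6 Example Equivalences

In a bisimulation in the sense of [4, Section 3.3], a challenge consists of a label $(\nu\tilde n)p$ and an instantiation $\sigma$ of its binding names. The reply is a label $(\nu\tilde n)q$ with an instantiation $\rho$, such that $(p,\sigma)$ is *compatible* with $(q,\rho)$ and the instantiated reducts are related. The relation $\sim$ of [4] is the largest such bisimulation closed under all substitutions.

Compatibility implies $\mathsf{fn}(p)=\mathsf{fn}(q)$ [4, Section 3.4]. Inspection of its five clauses shows that it also implies $p\langle\sigma\rangle\le q\langle\rho\rangle$. Hence $\sim$ is contained in strong $\approx_\emptyset$, in agreement with the soundness theorem of [4]. The inclusion is strict. In the examples, $W=\ulcorner w\urcorner$.

**Example 3.19.** Let $n\ne a$. No substitution avoiding $n$ identifies $n$ with $a$, so $[n=a]W\approx_{\{n\}}\mathbf 0$. Hence
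$$(\nu n)(n\to[n=a]W)\ \simeq\ (\nu n)(n\to\mathbf 0).$$
These processes are not related by $\sim$, because $\{a/n\}$ separates their reducts. This locates a faulty step in [4, Section 3.6]: the lemma preceding the completeness theorem removes restrictions and then asserts closure under all substitutions.

Restricting the substitutions is not enough to repair the theorem, as the next example shows.

**Example 3.20.** Let
$$G=\ !(\lambda x\bullet\lambda y\to\mathbf 0)\ \mid\ !(\ulcorner n\urcorner\bullet\lambda y\to[n=n]W),\qquad H=\lambda x\bullet\lambda y\to[x=n]W .$$
We claim that $H|G\approx_DG$ strongly whenever $n\in D$. Add to $\approx_D$ the pairs $(H|G|R,\ G|R)$, where $R$ consists of copies of $[n=n]W$ and $W$, together with their instances under substitutions avoiding $D$.

The case $H$ cannot interact with $G$ or $R$. So the only challenge that cannot simply be copied is an action $t^0\bullet t'^0$ of $H$, with reduct $[t=n]W\mid G\mid R$. If $t=n$, the second replication in $G$ replies with the same reduct. If $t\ne n$, the first replication replies, and $[t=n]W\approx_D\mathbf 0$. This proves the claim. For $D=\mathcal N$ the argument works with arbitrary data in place of $n$ and $w$.

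**Proposition 3.21.**

1. *The processes $(\nu n)(n\to(H|G))$ and $(\nu n)(n\to G)$ are related by strong $\simeq$. No bisimulation in the sense of [4] relates them, whether or not it is closed under substitutions.*
2. *$H|G\simeq_cG$, but $H|G\not\simeq G$.*

*Proof.* (1) The only transitions of the two processes extrude $n$ and lead to $H|G$ and $G$. So Example 3.20 and Theorem 3.9 give the congruence. A bisimulation in the sense of [4] would have to relate $H|G$ and $G$. Challenge with $H$, instantiating $x$ and $y$ by $n$. A compatible reply has no free names, so it leads to $G$. But $[n=n]W\mid G$ reduces to a process with the barb $\{w\}$, whereas $G$ has neither reductions nor that barb.

(2) The first claim follows from Example 3.20 with $D=\mathcal N$. For the second, challenge with the action $m^0\bullet m^0$ of $H$, where $m$ is fresh. The only reply leads to $G$. Applying $\{n/m\}$ to the reducts gives the inequivalent pair in (1). So $H|G\not\approx_\emptyset G$, and Theorem 3.18 applies. ∎

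**Example 3.22.** No single tester works for all heights $d$. Let
$$A_j=(\nu k)\big((k\bullet\lambda x_1)\bullet\cdots\bullet(k\bullet\lambda x_j)\big).$$
Any partner of $A_j$ needs $j$ binding names, one for each occurrence of $k$. Substitution does not create binding names, and two copies of $A_j$ do not interact. So for any fixed $R$ and all large $j$ we have $A_j|R\mathrel{\dot\approx}A_j|A_j|R$. Yet $A_j\not\approx_{\mathcal N}A_j|A_j$.

## 4. Comparison with the π-calculus

Lemma 3.11 does not depend on CPC. We apply it to the synchronous monadic π-calculus of [11], with matching, finite guarded sums and replication. Only the weak reading is considered here.

We use two standard facts [11, Chapter 2]. Weak early bisimilarity implies barbed equivalence. Weak *full* bisimilarity, that is, early bisimilarity of all substitution instances, implies barbed congruence.

**Theorem 4.1.** *On all processes of this calculus, weak barbed equivalence coincides with weak early bisimilarity, and weak barbed congruence coincides with weak full bisimilarity.*

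*Proof.* A context can perform any substitution by communications on a private channel, as in Lemma 3.17. So it suffices to show that barbed equivalence implies early bisimilarity.

*The machine.* A ready control consists of a nonempty list $s$ of names, a cursor into $s$, and two registers $x,y$. The process may reduce in every state. The visible labels are as follows.

- $\mathsf{reset}$ moves the cursor to the head of $s$.
- $\mathsf{next}$ copies the name at the cursor into $x$, and advances the cursor unless it is at the last entry.
- $\mathsf{save}$ copies $x$ into $y$.
- $\mathsf{eq}$ is enabled iff $x=y$, and changes nothing.
- $\mathsf{new}$ adds a fresh name at the head of $s$.
- $\mathsf{send}$ makes the machine wait for a $\tau$-step in which the process inputs $y$ on $x$.
- $\mathsf{recv}$ makes it wait for a $\tau$-step in which the process outputs a name $z$ on $x$. The name $z$, which is fresh if the output is bound, is added at the head of $s$.
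- $\mathsf{ok}$ returns to a ready control once the awaited step has occurred.

Any two entries of $s$ can be loaded into the registers by a word that depends only on their positions.

Relate $P$ and $Q$ if $\langle P,\kappa\rangle$ and $\langle Q,\kappa\rangle$ are weakly bisimilar for some ready $\kappa$ whose list $s$ contains $\mathsf{fn}(P,Q)$. We check that this is an early bisimulation. Reductions are matched directly.

For an input, add the required names by $\mathsf{new}$, load the channel and the object, and perform $\mathsf{send},\tau,\mathsf{ok}$. As in Proposition 3.14, we may assume that the matching run chooses the same fresh names. It then contains the same input and ends in the same control.

For an output, load the channel and perform $\mathsf{recv},\tau,\mathsf{ok}$. The two runs add names $z$ and $z'$ to $s$. Using $\mathsf{eq}$, we see that $z$ equals a given entry of $s$ iff $z'$ equals that entry. So either both outputs are free and $z=z'$, or both are bound. In the latter case, swapping $z$ and $z'$ on one side makes the labels and the controls agree.

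*The tester.* Use each of the eight labels as a reserved channel, and also number them $8,\dots,15$. A list cell $h'$ with content $z$ and successor $h$ is the server $!\overline{h'}\langle z,h\rangle$. The last cell is its own successor. With head $h$ and cursor $c$, the control is
$$
\begin{aligned}
T(h,c,x,y)={}&\mathsf{reset}.T(h,h,x,y)+\mathsf{next}.c(z,c').T(h,c',z,y)\\
&+\mathsf{save}.T(h,c,x,x)+[x=y]\mathsf{eq}.T(h,c,x,y)+\mathsf{new}.(\nu z)A\\
&+\mathsf{send}.\overline xy.\mathsf{ok}.T(h,c,x,y)+\mathsf{recv}.x(z).\mathsf{ok}.A,
\end{aligned}
$$
where $A=(\nu h')(!\overline{h'}\langle z,h\rangle\mid T(h',c,x,y))$. The clock is
$$
\begin{aligned}
C(l_0,l_1,l_2)&=\textstyle\sum_a\overline a.S^a(l_0,l_1,l_2)+\tau.(\tau.\overline{l_0}+\tau.\mathbf 0)+\tau.(\tau.\overline{l_1}+\tau.\mathbf 0),\\
S^0&=C,\\
S^{j+1}(l_0,l_1,l_2)&=(\nu l_3)\big(!l_3.(\tau.\overline{l_0}+\tau.\overline{l_1})\mid S^j(l_1,l_2,l_3)\big).
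\end{aligned}
$$
Let $U$ be the parallel composition of the cells for an initial list containing $\mathsf{fn}(P,Q)$, an instance of $T$, and
$$(\nu l_0l_1l_2)\big(!l_0.\overline u\ \mid\ !l_1.\overline v\ \mid\ !l_2.(\overline u\mid\overline v)\ \mid\ C(l_0,l_1,l_2)\big).$$

Recursive calls and the reading of pairs are expressed by the usual encodings [11, Chapter 3]. The caller sends a fresh channel to a replicated server on a private name, and the arguments pass over that channel one at a time. Call these communications, and those on the names $l_i$, *administrative*. Each involves a private name with a unique server, or a fresh channel with two users. It cannot be disabled and it commutes with every other step, so it relates weakly bisimilar processes.

Modulo administrative steps, when the labels signalled so far add up to $n$, outputs on the three parameters of $C$ behave as $L_n$, $L_{n+1}$ and $L_{n+2}$. The two $\tau$-summands of $C$ therefore lead to $B_n$ and $B_{n+1}$. After either exit, no signal is possible, and the rest of the system cannot affect $\overline u$ or $\overline v$. Before an exit, $T$ performs exactly the transitions of the machine. It interacts with $P$ only through $\overline xy$ and $x(z)$, so reserved and private names of the tester never reach $P$.

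Thus $P|U\asymp(\langle P,\kappa\rangle,0)$ in the clocked system whose dead states are the ladder nodes, and likewise for $Q$. If $P|U$ and $Q|U$ are barbed bisimilar, Lemma 3.11 shows that $\langle P,\kappa\rangle$ and $\langle Q,\kappa\rangle$ are weakly bisimilar. So $P$ and $Q$ are early bisimilar. ∎

## 5. Conclusions

The three barbed relations of CPC are described by one transition system. They differ only in which substitutions are allowed, and when. Compatibility of patterns is replaced by the leafwise order on three modes, and extruded names are shielded from substitution. No hypothesis on the processes is needed, in either the strong or the weak setting.

The clock separates the completeness proof into a general argument about barbs and a finite-alphabet machine that depends on the calculus. This is why it also applies to the synchronous π-calculus. Two variants are not treated here. One is the π-calculus without matching. The other is observation through a single barb, which is known to give a coarser congruence in the asynchronous π-calculus [2].

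## Appendix A: Proofs of Section 3.2

**Proof of Lemma 3.5.** Part (1) is immediate from Definition 3.4.

For the other parts we use the usual analysis of structural congruence; see [8] and [4, Section 3.2]. After finitely many unfoldings of replications, a process can be written as a restriction of a parallel composition of cases and replications. A visible transition consumes one of these cases, and a reduction consumes two. Recording which component each case comes from gives (2). Recording whether $k$ occurs in the consumed pattern gives (4). For (5), at most two copies of $P$ contribute a consumed case, and all other copies are absorbed by $!P$.

For (3), suppose that $p$ in $P$ and $q$ in $R$ unify with result $(\sigma,\rho)$. A name restricted in $P$ cannot be free in $q$. So it is neither protected in $p$ nor in the range of $\sigma$, and it can occur in $p\langle\sigma\rangle$ only with mode $2$. The same holds on the other side. Hence $P$ and $R$ have transitions with actions $p\langle\sigma\rangle$ and $q\langle\rho\rangle$, and these are $\bowtie$-related by Lemma 3.3.

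Conversely, suppose $\alpha\le p\langle\sigma\rangle$, $\beta\le q\langle\rho\rangle$ and $\alpha\bowtie\beta$. Then $p\langle\sigma\rangle\bowtie q\langle\rho\rangle$, so $\{p\|q\}=(\sigma,\rho)$. Extending the scopes of $\tilde n$ and $\tilde m$ gives the stated reduction. ∎

## Appendix B: Proofs of Section 3.4

**Proof of Lemma 3.8.** All relations below are taken up to $\equiv$.

(1) The families $\equiv$ and ${\approx_D}\circ{\approx_D}$ are bisimulations. For the latter, choose bound names fresh for the intermediate process. The family $\mathcal R_{D'}=\bigcup_{D\subseteq D'}\approx_D$ is also a bisimulation, because a substitution avoiding $D'$ avoids every subset of $D'$.

(2) Let $\mathcal R_D$ consist of all the stated pairs. Given $\theta$ avoiding $D$, rename $\tilde k$ so that $\theta$ avoids it too. Then $\theta P\approx_{D\cup\tilde k}\theta Q$, which proves clause 1. For clause 2, Lemma 3.5 leaves three cases.

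- A move of $R$ is copied, using (1) to enlarge the index.
- A move of $P$ is answered by $Q$ with the same label. The same names of $\tilde k$ are therefore opened on both sides, and they pass from $\tilde k$ to $D$.
- Suppose $P\xrightarrow{(\nu\tilde n)\alpha}P'$ interacts with $R\xrightarrow{(\nu\tilde m)\beta}R'$. Take $Q\overset{(\nu\tilde n)\alpha}{\leadsto}Q'$ with $P'\approx_{D\cup\tilde k\cup\tilde n}Q'$. Then $(\nu\tilde k)(Q|R)\overset{\tau}{\leadsto}(\nu\tilde k\tilde n\tilde m)(Q'|R')$. By (1) we may add $\tilde m$ to the index, so the reducts are in $\mathcal R_D$.

(3) Let $\mathcal R_D$ consist of the pairs $(!P|R_1,\ !Q|R_2)$ with $P\approx_DQ$ and $R_1\approx_DR_2$. Clause 1 is immediate. By Lemma 3.5(5), a challenge leads to $!P|S_1$, where $P|P|R_1\xrightarrow{\mu}S_1$. Parts (1) and (2) give $P|P|R_1\approx_DQ|Q|R_2$. So $Q|Q|R_2\overset{\mu}{\leadsto}S_2$ with $S_1\approx_{D\cup\mathsf{bn}(\mu)}S_2$. Then $!Q|R_2\overset{\mu}{\leadsto}\ !Q|S_2$ is the required reply.

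(4) Add the pairs $(\theta(p\to P),\theta(p\to Q))$ to $\approx_D$. This set of pairs is closed under substitution. The two members of a pair have the same labels, none with bound names. The corresponding reducts are $\sigma\theta P$ and $\sigma\theta Q$, which are related by hypothesis. ∎
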